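\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convex maximizers of Riesz means]{A short proof that convex maximizers of Riesz means asymptotically minimize perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma\geq 1$ and let $\A$ be a closed, translation invariant family of convex domains in $\R^n$. As $\Lambda\to\infty$, the domains of unit measure in $\A$ that maximize the Dirichlet Riesz mean $\Tr(-\Delta_\Omega-\Lambda)_-^\gamma$ converge, along subsequences and up to translations, to minimizers of the perimeter. Larson proved this for polytopes with a bounded number of faces and for uniformly $C^1$ domains, and the general case follows from work of Frank and Larson. We give a short, self-contained proof of the general case. It uses Plancherel's theorem, a single cut-off function, and comparison of the heat kernel with those of a half-space and a ball.
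\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
This note concerns the limiting shape of the solutions to a spectral optimization problem. Let $n\geq2$, and let $\K^n$ be the space of non-empty, bounded, open, convex subsets of $\R^n$ with the Hausdorff distance. For $\Omega\in\K^n$ we write $|\Omega|$ for its measure, $|\partial\Omega|$ for its perimeter, and $\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\dots$ for the eigenvalues of the Dirichlet Laplacian $-\Delta_\Omega$. The Riesz mean of order $\gamma$ is
\[
  \Tr(-\Delta_\Omega-\Lambda)_-^\gamma=\sum_{k\geq1}(\Lambda-\lambda_k(\Omega))_+^\gamma,\qquad \Lambda\geq0.
\]
Call a family $\A\subset\K^n$ \emph{admissible} if it is closed in $\K^n$, is invariant under translations, and contains a domain of unit measure. The problem, introduced by Larson~\cite{La19}, is
\begin{equation}\label{eq:problem}
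  \sup\{\Tr(-\Delta_\Omega-\Lambda)_-^\gamma:\ \Omega\in\A,\ |\Omega|=1\}.
\end{equation}
For a fixed domain and large $\Lambda$, the leading term of the Riesz mean depends only on $|\Omega|$, and the next is a negative multiple of $|\partial\Omega|$. One therefore expects maximizers to have nearly minimal perimeter. The difficulty is that they vary with $\Lambda$ and might degenerate.

\subsection{Main results}
We give a new proof of the following known theorem.

\begin{theorem}[\cite{La19,FL20}]\label{thm:main}
Let $\gamma\geq1$ and let $\A\subset\K^n$ be admissible. Let $\Lambda_j\to\infty$, and let $\Omega_j$ be a maximizer of~\eqref{eq:problem} with $\Lambda=\Lambda_j$. Then, after translations, $\{\Omega_j\}_{j\geq1}$ has a subsequence converging in $\A$. Every such limit $\Omega_\infty$ has unit measure and satisfies
\[
  |\partial\Omega_\infty|=\inf\{|\partial\Omega|:\ \Omega\in\A,\ |\Omega|=1\}.
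\]
\end{theorem}

The main results of~\cite{La19} concern two particular families.
\begin{enumerate}
\item[(A)] For $m\geq n+1$, the family $\mathcal P_m$ consists of the polytopes in $\K^n$ with at most $m$ faces.
\item[(B)] Let $\omega\colon[0,\ell)\to\R$ be continuous and increasing, with $\omega(0)=0$. The family $\K^n_\omega$ consists of those $\Omega\in\K^n$ such that, for each $x\in\partial\Omega$, the set $\partial\Omega\cap B_{\ell/2}(x)$ is the graph over the tangent plane at $x$ of a $C^1$ function whose gradient has modulus of continuity $\omega$. It is assumed that some member has unit measure.
\end{enumerate}

\begin{corollary}[{\cite[Theorems 1.1 and 1.2]{La19}}]\label{cor:main}
For every $\gamma\geq1$, the conclusions of Theorem~\ref{thm:main} hold for $\A=\mathcal P_m$ and for $\A=\K^n_\omega$.
\end{corollary}

\subsection{Related results and comparison of proofs}
As in~\cite{La19}, we follow the scheme of Antunes and Freitas~\cite{AF}: a two-term inequality gives compactness, and uniform two-term asymptotics identify the limit. Nearly all the work lies in these two ingredients, and it is their proofs that we simplify.

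In~\cite{La19} the asymptotics come from the method of Frank and Geisinger~\cite{FG11,FG12}, which localizes the operator on a continuum of scales and flattens the boundary. Frank and Larson~\cite{FL20} obtained them for all convex domains, with a rate. They combine the same localization with local asymptotics in cones and with Brown's decomposition~\cite{Br} of the boundary region into good and bad parts. The two-term inequality is deduced, in the corrected version of~\cite{La19}, from~\cite{FL20} and a bound of Kova\v r\'ik and Weidl~\cite{KW}. Frank and Larson later treated Neumann conditions and smaller exponents, namely $\gamma>0$ for $n=2$ and $\gamma\geq1/2$ for $n\geq3$; see~\cite{FL24,FL26} and the survey~\cite{FLsurvey}. Those papers use heat kernels and Tauberian theorems, but take the Dirichlet asymptotics for $\gamma\geq1$ from~\cite{FL20}.

Our proof depends on none of these results. It rests on two observations.

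\emph{The inequality.} Kova\v r\'ik and Weidl~\cite{KW} (see also~\cite{KVW}) improve the Berezin--Li--Yau inequality~\cite{Be,LY} by showing that low eigenfunctions approximate a plane wave poorly near the boundary. They estimate each frequency separately, and their correction is of lower order than the perimeter term. We start from their formula but integrate over the frequency first. A pointwise heat kernel bound then gives the right order at once.

\emph{The asymptotics.} We cut the domain only once, at distance $T/\sqrt\Lambda$ from the boundary, with $T$ fixed. Relative to the perimeter term, the error from the interior is $O(1/T)$. The remaining layer has total contribution of the same order as the perimeter term, so only its \emph{leading} asymptotics are needed. These follow from the heat kernel by Karamata's polynomial approximation argument~\cite{Kar}.

The individual tools are not new. Our interior estimate is a variant of the bulk estimate of~\cite{FG11}, and for $\gamma=1$ one half of it follows from an inequality of Harrell, Provenzano and Stubbe~\cite{HPS}. Heat kernel comparison for convex domains goes back to Kac~\cite{Kac} and van den Berg~\cite{vdB}. The projection argument in Lemma~\ref{lem:layer} is adapted from the rolling ball lemma of McMullen~\cite{McM} and Sch\"utt and Werner~\cite{SW}.

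The proof handles all $\gamma\geq1$ and all admissible families together. It does not give the rate of~\cite{FL20}, nor the extensions to $\gamma<1$ and to Neumann conditions.

\subsection{Structure of the paper}
Section~\ref{sec:prel} collects the standard facts that we use, states the asymptotics and proves the inequality. Section~\ref{sec:existence} shows that maximizers exist. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:convergence}, and the asymptotics are proved in Section~\ref{sec:asymptotics}.

\section{Notation and preliminaries}\label{sec:prel}

Fix $\gamma\geq1$ and let $f(\lambda)=(1-\lambda)_+^\gamma$. On $[0,\infty)$ this function is convex and takes values in $[0,1]$. Set
\[
  L_n=\frac1{(2\pi)^n}\int_{\R^n}f(|\xi|^2)\,d\xi,
  \qquad
  E(\Omega)=L_n|\Omega|-\sum_{k\geq1}f(\lambda_k(\Omega)),
\]
and define $L_{n-1}$ in the same way. By scaling,
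\begin{equation}\label{eq:scaling}
  \Tr(-\Delta_\Omega-\Lambda)_-^\gamma=L_n|\Omega|\Lambda^{\gamma+n/2}-\Lambda^\gamma E(\sqrt\Lambda\,\Omega),\qquad\Lambda>0.
\end{equation}
We can therefore keep the spectral parameter equal to $1$ and let the domain grow.

Given $\Omega\in\K^n$, let $\{u_k\}$ be an orthonormal basis of real eigenfunctions, with eigenvalues $\lambda_k$, extended by zero to $\R^n$. The Fourier transform is $\hat u(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}u(x)\,dx$, and $B_R(x)$ is the open ball of radius $R$ about $x$.

\subsection{Convex geometry}\label{sec:convex}
The general facts on convex sets used here can be found in~\cite{Sch}. Let $d(x)=\dist(x,\Omega^c)$, let $r=r(\Omega)=\max d$ be the inradius, and let $\Omega_s=\{d>s\}$. Since $d$ is concave on $\Omega$, for $0<s<r$ the set $\Omega_s$ is convex and has boundary $\{d=s\}$. Since $|\nabla d|=1$ almost everywhere in $\Omega$, the co-area formula reads
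\begin{equation}\label{eq:coarea}
  \int_\Omega F\,dx=\int_0^r\int_{\partial\Omega_s}F\,d\sigma\,ds,
\end{equation}
where $\sigma$ is $(n-1)$-dimensional Hausdorff measure.

Choose the origin so that $B_r(0)\subset\Omega$. By convexity $(1-s/r)\Omega+B_s(0)\subset\Omega$, and hence $(1-s/r)\Omega\subset\overline{\Omega_s}$. The perimeter of convex sets is monotone under inclusion, so we recover the bound of~\cite{La16},
\begin{equation}\label{eq:parallel}
  (1-s/r)^{n-1}|\partial\Omega|\leq|\partial\Omega_s|\leq|\partial\Omega|,\qquad 0<s<r.
\end{equation}
In particular $|\Omega|\leq r|\partial\Omega|$, by~\eqref{eq:coarea}.

With the same origin, each $x\in\Omega\setminus\{0\}$ is the apex of a cone in $\Omega$ with height $|x|$ and base radius $r$. Thus $|x|\leq C_n|\Omega|r^{1-n}$, and Blaschke's selection theorem gives:
\begin{enumerate}
\item[(C)] A sequence in $\K^n$ with unit measures and inradii bounded away from zero has, after translations, a subsequence converging in $\K^n$.
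\end{enumerate}
Finally, if $\Omega_j\to\Omega$ in $\K^n$, $0\in\Omega$ and $0<\eps<1$, then $(1-\eps)\Omega\subset\Omega_j\subset(1+\eps)\Omega$ for large $j$. By monotonicity and scaling, the measure, the perimeter and the Riesz means are therefore continuous on $\K^n$.

\subsection{The heat kernel}\label{sec:heat}
For an open set $U\subset\R^n$, let $p_U(t,x)$ be the diagonal of its Dirichlet heat kernel. Thus $p_\Omega(t,x)=\sum_ke^{-t\lambda_k}u_k(x)^2$. We use two standard properties (see, e.g.,~\cite{Gr}): $p_U\leq p_V$ on $U$ if $U\subset V$, and $p_{U_i}\uparrow p_U$ pointwise if the sets $U_i$ increase to $U$.

For a half-space, the method of images shows that the diagonal at distance $s$ from the boundary is
\begin{equation}\label{eq:halfspace}
  q(t,s)=\frac{1-e^{-s^2/t}}{(4\pi t)^{n/2}}
  =\frac1{(2\pi)^n}\int_{\R^n}e^{-t|\xi|^2}(1-\cos 2s\xi_n)\,d\xi.
\end{equation}
Comparing $\Omega$ with its supporting half-space at a boundary point nearest to $x$ gives
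\begin{equation}\label{eq:heatupper}
  p_\Omega(t,x)\leq q(t,d(x)).
\end{equation}
Since $e<4\pi$, it follows that
\begin{equation}\label{eq:density}
  N(x):=\sum_{\lambda_k<1}u_k(x)^2\leq e\,p_\Omega(1,x)\leq\min\{1,d(x)^2\}.
\end{equation}

\subsection{Weyl asymptotics}
We need the two-term Weyl formula in the following uniform version, which is a qualitative form of~\cite[Theorem~1.2]{FL20}. We prove it in Section~\ref{sec:asymptotics}.

\begin{proposition}\label{prop:weyl}
If\/ $\Omega_j\in\K^n$ and $r(\Omega_j)\to\infty$, then $E(\Omega_j)/|\partial\Omega_j|\to L_{n-1}/4$.
\end{proposition}

\subsection{A Berezin inequality with a perimeter term}
The next bound will prevent maximizers from becoming thin.

\begin{proposition}\label{prop:berezin}
Let $a=\sqrt{L_n}/2$. For every $\Omega\in\K^n$,
\[
  E(\Omega)\geq\frac{L_n}4\,|\Omega\setminus\Omega_a|\geq\frac{L_n}4\min\Bigl\{|\Omega|,\frac an|\partial\Omega|\Bigr\}.
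\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:berezin}]
The numbers $\hat u_k(\xi)$ are the coefficients of $(2\pi)^{-n/2}e^{-ix\cdot\xi}\in L^2(\Omega)$ in the basis $\{u_k\}$. Hence $\sum_k|\hat u_k(\xi)|^2=(2\pi)^{-n}|\Omega|$, and
\[
  E(\Omega)=\sum_{k\geq1}\Bigl(\int_{\R^n}f(|\xi|^2)|\hat u_k(\xi)|^2\,d\xi-f(\lambda_k)\Bigr).
\]
Since $\int|\hat u_k|^2\,d\xi=1$ and $\int|\xi|^2|\hat u_k|^2\,d\xi=\lambda_k$, each term is non-negative by Jensen's inequality. We drop those with $\lambda_k<1$ and use Parseval's identity:
\begin{align*}
  E(\Omega)&\geq\int_{\R^n}f(|\xi|^2)\sum_{\lambda_k\geq1}|\hat u_k(\xi)|^2\,d\xi\\
  &=\int_\Omega\int_{\R^n}f(|\xi|^2)\,\Bigl|\frac{e^{-ix\cdot\xi}}{(2\pi)^{n/2}}-\sum_{\lambda_k<1}\hat u_k(\xi)u_k(x)\Bigr|^2\,d\xi\,dx.
\end{align*}
Now use $|z-z'|^2\geq\frac12|z|^2-|z'|^2$, the bound $f\leq1$, and the orthonormality of the $\hat u_k$ in $L^2(\R^n)$. They show that the inner integral is at least $L_n/2-N(x)$. By~\eqref{eq:density}, this is at least $L_n/4$ when $d(x)\leq a$, which proves the first inequality.

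If $r\leq a$, then $\Omega\setminus\Omega_a=\Omega$. If $r>a$, then~\eqref{eq:coarea} and~\eqref{eq:parallel} give
\[
  |\Omega\setminus\Omega_a|\geq|\partial\Omega|\int_0^a(1-s/a)^{n-1}\,ds=\frac an|\partial\Omega|.\qedhere
\]
\end{proof}

\begin{remark}
By~\eqref{eq:scaling}, the case $r>a$ of the proof shows that
\[
  \Tr(-\Delta_\Omega-\Lambda)_-^\gamma\leq L_n|\Omega|\Lambda^{\gamma+n/2}-\frac{L_n^{3/2}}{8n}|\partial\Omega|\Lambda^{\gamma+(n-1)/2}
  \quad\text{if }\ r(\Omega)\sqrt\Lambda>a.
\]
As $a<\pi/2$, this gives the two-term bound of~\cite[Theorem~2.4]{La19} with an explicit constant.
\end{remark}

\section{Existence of maximizers}\label{sec:existence}

For completeness we include the argument of~\cite[Lemma~3.1]{La19}, with~\eqref{eq:density} supplying the bound on the inradius.

\begin{lemma}\label{lem:existence}
If $\A$ is admissible and $\Lambda\geq0$, then the supremum~\eqref{eq:problem} is attained.
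\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:existence}]
If the supremum is zero, every competitor attains it. Otherwise take a maximizing sequence with $\lambda_1(\Omega_j)<\Lambda$. Integrating~\eqref{eq:density} for the domain $\sqrt\Lambda\,\Omega_j$ gives $1\leq\Lambda^{1+n/2}r(\Omega_j)^2$. By (C), a subsequence converges after translations. Its limit lies in $\A$ and is a maximizer by continuity.
\end{proof}

\section{Convergence of maximizers}\label{sec:convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $E_j=\Lambda_j^{-(n-1)/2}E(\sqrt{\Lambda_j}\,\Omega_j)$, and fix any $\Omega\in\A$ with $|\Omega|=1$. The maximality of $\Omega_j$, together with~\eqref{eq:scaling} and Proposition~\ref{prop:weyl}, gives
\begin{equation}\label{eq:comparison}
  E_j\leq\Lambda_j^{-(n-1)/2}E(\sqrt{\Lambda_j}\,\Omega)=\frac{L_{n-1}}4|\partial\Omega|+o(1).
\end{equation}
On the other hand, Proposition~\ref{prop:berezin} gives
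\[
  E_j\geq\frac{L_n}4\min\Bigl\{\sqrt{\Lambda_j},\frac an|\partial\Omega_j|\Bigr\}.
\]
Hence $|\partial\Omega_j|$ is bounded, and $r(\Omega_j)\geq1/|\partial\Omega_j|$ is bounded away from zero. By (C), a subsequence converges after translations, and its limit lies in $\A$.

Since $r(\sqrt{\Lambda_j}\,\Omega_j)\to\infty$, Proposition~\ref{prop:weyl} also gives $E_j=\frac14L_{n-1}|\partial\Omega_j|+o(1)$. By~\eqref{eq:comparison}, $\limsup_j|\partial\Omega_j|\leq|\partial\Omega|$. By continuity, every limit $\Omega_\infty$ satisfies $|\Omega_\infty|=1$ and $|\partial\Omega_\infty|\leq|\partial\Omega|$. As $\Omega$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
It suffices to check that the two families are closed. Let $\Omega_j\to\Omega$ in $\K^n$, with $0\in\Omega$.

If $\Omega_j\in\mathcal P_m$, then for large $j$ we can write $\Omega_j=\{x:\max_{i\leq m}x\cdot v_{j,i}<1\}$. The vectors $v_{j,i}$ are bounded, because the $\Omega_j$ contain a common ball about $0$. Along a subsequence $v_{j,i}\to v_i$, and then $\Omega=\{x:\max_{i\leq m}x\cdot v_i<1\}\in\mathcal P_m$.

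If $\Omega_j\in\K^n_\omega$ and $x\in\partial\Omega$, choose $x_j\in\partial\Omega_j$ with $x_j\to x$. Along a subsequence the tangent planes at $x_j$ converge. By the Arzel\`a--Ascoli theorem, we may assume that the functions representing $\partial\Omega_j\cap B_{\ell/2}(x_j)$ converge locally in $C^1$. The limit represents $\partial\Omega\cap B_{\ell/2}(x)$, and its gradient inherits the modulus $\omega$. Thus $\Omega\in\K^n_\omega$.
\end{proof}

\section{Uniform two-term asymptotics}\label{sec:asymptotics}

It remains to prove Proposition~\ref{prop:weyl}. For a continuous, exponentially decaying function $g$ on $[0,\infty)$, put
\[
  \rho_g(x)=\sum_{k\geq1}g(\lambda_k)u_k(x)^2,
  \qquad
  h_g(s)=\frac1{(2\pi)^n}\int_{\R^n}g(|\xi|^2)(1-\cos2s\xi_n)\,d\xi.
\]
Then $E(\Omega)=\int_\Omega(L_n-\rho_f)\,dx$. We estimate this integral first in the interior and then near the boundary.

\begin{lemma}[The interior]\label{lem:interior}
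Let $\Omega\in\K^n$, and let $\chi$ be a real Lipschitz function on $\overline\Omega$ that vanishes on $\partial\Omega$. Then
\[
  \Bigl|\int_\Omega\chi^2(L_n-\rho_f)\,dx\Bigr|\leq\gamma\int_\Omega|\nabla\chi|^2\,dx.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:interior}]
Let $m_k(\xi)=|\widehat{\chi u_k}(\xi)|^2$, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Testing the eigenvalue equation with $\chi^2u_k$ gives $\|\nabla(\chi u_k)\|^2=\lambda_k\|\chi u_k\|^2+\|u_k\nabla\chi\|^2$. By Plancherel's theorem,
\begin{equation}\label{eq:rows}
  \int_{\R^n}m_k\,d\xi=\|\chi u_k\|^2,
  \qquad
  \int_{\R^n}(|\xi|^2-\lambda_k)\,m_k\,d\xi=\|u_k\nabla\chi\|^2.
\end{equation}
Likewise, $\chi e^{-ix\cdot\xi}\in H^1_0(\Omega)$ and $\|\nabla(\chi e^{-ix\cdot\xi})\|^2=|\xi|^2\|\chi\|^2+\|\nabla\chi\|^2$. Expanding this function in the basis $\{u_k\}$, we get
\begin{equation}\label{eq:columns}
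  \sum_km_k(\xi)=\frac{\|\chi\|^2}{(2\pi)^n},
  \qquad
  \sum_k(\lambda_k-|\xi|^2)\,m_k(\xi)=\frac{\|\nabla\chi\|^2}{(2\pi)^n}.
\end{equation}
The first identities in~\eqref{eq:rows} and~\eqref{eq:columns} show that
\[
  I:=\int_\Omega\chi^2(L_n-\rho_f)\,dx=\sum_k\int_{\R^n}\bigl(f(|\xi|^2)-f(\lambda_k)\bigr)m_k(\xi)\,d\xi,
\]
with absolute convergence. Let $-\varphi$ be the right derivative of $f$, so that $0\leq\varphi\leq\gamma\mathbf 1_{[0,1)}$ on $[0,\infty)$. By convexity,
\[
  -\varphi(\lambda_k)(|\xi|^2-\lambda_k)\leq f(|\xi|^2)-f(\lambda_k)\leq\varphi(|\xi|^2)(\lambda_k-|\xi|^2).
\]
We insert these bounds in $I$, integrating first in $\xi$ for the lower bound and summing first in $k$ for the upper bound. The second identities in~\eqref{eq:rows} and~\eqref{eq:columns} then give
\[
  -\gamma\int_\Omega N|\nabla\chi|^2\,dx\leq I\leq\gamma\,\frac{|B_1(0)|}{(2\pi)^n}\|\nabla\chi\|^2.
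\]
Since $N\leq1$ by~\eqref{eq:density}, and $|B_1(0)|\leq2^n$, the lemma follows.
\end{proof}

\begin{lemma}[The boundary layer]\label{lem:layer}
Let $T>0$, and let $w\geq0$ be a continuous function on $[0,\infty)$ that vanishes on $[T,\infty)$. If\/ $\Omega_j\in\K^n$ and $r(\Omega_j)\to\infty$, then
\[
  \frac1{|\partial\Omega_j|}\int_{\Omega_j}w(d(x))\rho_f(x)\,dx\longrightarrow\int_0^Tw(s)h_f(s)\,ds,
\]
where $d$ and $\rho_f$ are those of $\Omega_j$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
Denote the two sides, with $g$ in place of $f$, by $\mu_j(g)$ and $\mu(g)$. Both are linear in $g$, and non-negative when $g\geq0$.

\medskip
\noindent\textbf{Step 1: Exponentials.}
Let $g(\lambda)=e^{-t\lambda}$ with $t>0$. Then $\rho_g=p_{\Omega_j}(t,\cdot)$ and, by~\eqref{eq:halfspace}, $h_g=q(t,\cdot)$. From~\eqref{eq:heatupper}, \eqref{eq:coarea} and~\eqref{eq:parallel} we get $\mu_j(g)\leq\mu(g)$.

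For a lower bound, fix $R>T$ and let $\Omega=\Omega_j$, with $j$ so large that $r(\Omega)>R$. Let $\Pi$ be the nearest-point projection onto the convex set $\overline{\Omega_R}$. For $0<s<T$ consider the compact set
\[
  \Sigma_s=\{x\in\partial\Omega_s:\ |x-\Pi x|=R-s\}.
\]
Each $x\in\Sigma_s$ lies in the ball $B_R(\Pi x)\subset\Omega$, at distance $s$ from its boundary. Hence, with $\nu=(0,\dots,0,1)$,
\[
  p_\Omega(t,x)\geq q_R(t,s):=p_{B_R(R\nu)}(t,s\nu),\qquad x\in\Sigma_s.
\]

We claim that $\Pi(\Sigma_s)\supset\partial\Omega_R$. Given $y\in\partial\Omega_R$, choose $z\in\partial\Omega$ with $|y-z|=R$, and let $x$ be the point of the segment $[y,z]$ with $|x-z|=s$. Since $d$ is $1$-Lipschitz, $d(x)=s$, and every $y'\in\overline{\Omega_R}$ satisfies $|x-y'|\geq R-s=|x-y|$. Thus $\Pi x=y$ and $x\in\Sigma_s$, as claimed.

As $\Pi$ is $1$-Lipschitz, it follows that $\sigma(\Sigma_s)\geq|\partial\Omega_R|$. By~\eqref{eq:coarea} and~\eqref{eq:parallel},
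\[
  \mu_j(g)\geq\Bigl(1-\frac R{r(\Omega_j)}\Bigr)^{n-1}\int_0^Tw(s)q_R(t,s)\,ds.
\]
Let $j\to\infty$ and then $R\to\infty$. The balls $B_R(R\nu)$ increase to the half-space $\{x_n>0\}$, so $q_R\uparrow q$. By monotone convergence $\liminf_j\mu_j(g)\geq\mu(g)$, and therefore $\mu_j(g)\to\mu(g)$.

\medskip
\noindent\textbf{Step 2: Polynomial approximation.}
The function $e^\lambda f(\lambda)$ is a continuous function of $e^{-\lambda}\in[0,1]$. Given $\eps>0$, Weierstrass' theorem thus provides a finite linear combination $g$ of $e^{-\lambda},e^{-2\lambda},\dots$ with $|f(\lambda)-g(\lambda)|\leq\eps e^{-\lambda}$ for all $\lambda\geq0$. By positivity and Step~1,
\[
  \limsup_{j\to\infty}|\mu_j(f)-\mu(f)|\leq2\eps\,\mu(e^{-\lambda}).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weyl}]
Fix $T>0$. Let $\chi=\min\{1,d/T\}$ and $w(s)=(1-s^2/T^2)_+$, so that $\chi^2+w(d)=1$ and
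\[
  E(\Omega_j)=\int_{\Omega_j}\chi^2(L_n-\rho_f)\,dx+\int_{\Omega_j}w(d)(L_n-\rho_f)\,dx.
\]
By~\eqref{eq:coarea} and~\eqref{eq:parallel},
\[
  \int_{\Omega_j}|\nabla\chi|^2\,dx\leq\frac{|\partial\Omega_j|}T
  \qquad\text{and}\qquad
  \frac1{|\partial\Omega_j|}\int_{\Omega_j}w(d)\,dx\longrightarrow\int_0^Tw(s)\,ds.
\]
With $b=L_n-h_f$, Lemmas~\ref{lem:interior} and~\ref{lem:layer} therefore give
\begin{equation}\label{eq:final}
  \limsup_{j\to\infty}\,\Bigl|\frac{E(\Omega_j)}{|\partial\Omega_j|}-\int_0^T\Bigl(1-\frac{s^2}{T^2}\Bigr)b(s)\,ds\Bigr|\leq\frac\gamma T.
\end{equation}
Integrating out $\xi_1,\dots,\xi_{n-1}$, we find
\[
  b(s)=\frac1{2\pi}\int_\R G(\tau)\cos(2s\tau)\,d\tau,
  \qquad G(\tau)=L_{n-1}(1-\tau^2)_+^{\gamma+(n-1)/2}.
\]
The exponent in $G$ exceeds $1$, so two integrations by parts give $b(s)=O(s^{-2})$ as $s\to\infty$. Hence $b$ is integrable, and Fourier inversion yields $\int_0^\infty b(s)\,ds=G(0)/4=L_{n-1}/4$. Letting $T\to\infty$ in~\eqref{eq:final} proves the proposition.
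\end{proof}

\end{document}
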